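\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

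\title[Topological Torelli for stacks of principal bundles]{A topological Torelli theorem for moduli stacks of principal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact Riemann surface of genus $\geq 2$, and let $G$ be a nonabelian connected reductive group. The isomorphism classes of all principal $G$--bundles over $X$ of a given topological type form a non-Hausdorff space. We prove that this topological space determines $X$ up to complex conjugation, and also the Dynkin diagram of $G$. Over any algebraically closed field, the degeneration order on these classes already determines the Dynkin diagram, the field, and the curve as a scheme.
\end{abstract}

\maketitle

\section*{Introduction}
By Torelli's theorem, a compact connected Riemann surface $X$ can be recovered from its polarized moduli space of line bundles. For nonabelian structure groups, the polarization is in general not needed.

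This was shown for moduli spaces of vector bundles with fixed determinant by Mumford-Newstead \cite{MN}, Narasimhan-Ramanan \cite{NR} and Kouvidakis-Pantev \cite{KP}, among others. Biswas-Hoffmann \cite{BH} proved it in genus $\geq 3$ for semistable principal $G$--bundles, where $G$ is any nonabelian connected reductive group. They reach the Jacobian by characterizing intrinsically the bundles that come from Levi subgroups.

Alfaya-Biswas-G\'omez-Mukhopadhyay \cite{ABGM} recovered $X$ from the moduli stack $\Bun_G(X)$, for vector bundles in genus $\geq 2$ and for principal bundles in genus $\geq 3$. Vector bundles over stacky curves are treated by Ghosh-Gong-Lieblich \cite{GGL}.

All these theorems start from an algebraic structure, and the familiar topological invariants do not see the complex structure of $X$. The coarse moduli space of semistable bundles is homeomorphic to a space of unitary representations \cite{NS, Ra}. Each component of $\Bun_G(X)$ has the homotopy type of the classifying space of a gauge group \cite{AB}. Ben-Zvi and Nadler \cite{BN} predicted that even the category of sheaves on $\Bun_G(X)$ with nilpotent singular support is locally constant in $X$; see \cite{FK} for recent work on this.

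We ask whether the topology of $\Bun_G(X)$ itself remembers $X$. For $d \in \pi_1(G)$, let $\calB_G^d(X)$ be the set of isomorphism classes of all principal $G$--bundles over $X$ of type $d$, semistable or not. We call a subset open if its inverse image in the base of every algebraic family is open in the Euclidean topology. No functions or automorphism groups are retained.

\begin{theorem} \label{thm:top}
Let $X$ and $X'$ be compact connected Riemann surfaces of genus $\geq 2$, and let $G$ and $G'$ be connected reductive complex groups that are not tori. Suppose that $\calB_G^d(X)$ is homeomorphic to $\calB_{G'}^{d'}(X')$ for some $d$ and $d'$. Then $X'$ is isomorphic to $X$ or to its complex conjugate, and $G$ and $G'$ have the same Dynkin diagram.
\end{theorem}

Most of the proof uses only the closures of points. Write $E \leq F$ if the bundle $E$ degenerates to $F$, meaning that $F$ lies in the closure of $\{E\}$. This partial order makes sense over any algebraically closed field.

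\begin{theorem} \label{thm:order}
Let $X$ and $X'$ be smooth connected projective curves of genus $\geq 2$ over algebraically closed fields $k$ and $k'$. Let $G$ and $G'$ be connected reductive groups over $k$ and $k'$ that are not tori. Suppose that $\calB_G^d(X)$ and $\calB_{G'}^{d'}(X')$ are isomorphic as partially ordered sets. Then there is a field isomorphism $\theta: k \to k'$ with $X \otimes_{k, \theta} k' \cong X'$, and $G$ and $G'$ have the same Dynkin diagram.
\end{theorem}

Field isomorphisms preserve the order, and complex conjugation preserves the topology. So for simply connected semisimple groups, both theorems are complete classifications.

It also follows that the Zariski topological space of $\Bun_G^d(X)$ determines the scheme $X$ in every characteristic; see Corollary \ref{cor:zariski}. Koll\'ar-Lieblich-Olsson-Sawin \cite{KLOS} recover a normal projective complex variety of dimension $\geq 2$, as a scheme, from its own Zariski topology. For a curve, that topology records only the number of points.

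Our proof takes place among the very unstable bundles. These come from a maximal torus, and their degenerations are given by adding effective divisors. The main difficulty is that an isomorphism need not obviously preserve such bundles. We show that \emph{every} bundle degenerates to one of them in a uniformly bounded number of steps, and this is enough to match two of them. The curve is then recovered from a partially ordered set of effective divisor classes. For Theorem \ref{thm:top}, this last step is elementary. For Theorem \ref{thm:order}, it adapts Zilber's model-theoretic reconstruction of a curve from its abstract Jacobian \cite{Zi}.

We do not recover $d$ or the isogeny type of $G$, and we do not classify the individual isomorphisms.

Section \ref{sec:divisors} is about divisor classes, and does not involve $G$. Section \ref{sec:degenerations} relates degenerations of bundles to their Borel reductions. In Section \ref{sec:deep}, we describe the order near very unstable bundles and prove the uniform bound. These results are combined in Section \ref{sec:proof}.

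\section{Some ordered sets of divisor classes} \label{sec:divisors}
Throughout, $X$ is a smooth connected projective curve of genus $g \geq 2$ over an algebraically closed field $k$. Points are $k$--points, and $\Pic(X)$ is written additively. In a partially ordered set, $b$ \emph{covers} $a$ if $a < b$ and nothing lies strictly between them.

\begin{lemma} \label{lemma:differences}
Let $n \geq 1$, and let $Y \subseteq \Pic(X)$ be the image of the map $\nu: x \mapsto n[x]$.
\begin{itemize}
\item[i)] Suppose $x + y' \sim y + x'$ for points of $X$ with $x \neq y$. Then $y' = y$, or $X$ is hyperelliptic and $y'$ is the conjugate of $x$.
\item[ii)] The map $\nu$ is injective outside a finite set, and two different translates of $Y$ have finite intersection.
\end{itemize}
\end{lemma}
\begin{proof}
If the two divisors in (i) are equal, then $y' = y$. Otherwise they span a $g^1_2$, and a curve of genus $\geq 2$ has at most one $g^1_2$. This proves (i). Consequently, a nonzero class can be written as $[x - y]$ in at most two ways. The $n$--torsion of $\Pic(X)$ is finite, so for any class $\tau$ the equation $n[x-y] = \tau$ has only finitely many solutions with $x \neq y$. This gives (ii).
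\end{proof}

Let $\Lambda$ be a lattice, and let $(\lambda_i)_{i \in I}$ be a nonempty linearly independent family in it. We have a degree map $\deg: \Pic(X) \otimes \Lambda \to \Lambda$. Consider the monoid
\begin{equation} \label{eq:M}
M := \Big\{ \sum_{i \in I} [D_i] \otimes \lambda_i : D_i \geq 0 \Big\} \subseteq \Pic(X) \otimes \Lambda,
\end{equation}
ordered by $m_1 \leq m_2$ if $m_2 - m_1 \in M$. The \emph{height} of $m = \sum [D_i] \otimes \lambda_i$ is $|m| := \sum \deg D_i$. Let $M_{\leq N}$ be the set of elements of height $\leq N$.

The elements of height $1$ are called \emph{atoms}. They form the disjoint union of the curves $Y_i := \{ [x] \otimes \lambda_i : x \in X\}$. The elements that cover $m$ are the sums of $m$ and an atom. So the height is determined by the order.

For the rest of this section, let $M'$ be given by a second set of such data, with a curve $X'$ of genus $g' \geq 2$ over $k'$. We fix an integer $N > \max(g, g')$ and an order isomorphism
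\begin{equation*}
\psi: M_{\leq N} \longrightarrow M'_{\leq N}.
\end{equation*}
Given a bijection $\sigma: I \to I'$, we also write $\sigma$ for the linear map defined on the span of the $\lambda_i$ by $\lambda_i \mapsto \lambda'_{\sigma(i)}$.

\begin{lemma} \label{lemma:colors}
There is a unique bijection $\sigma: I \to I'$ such that $\deg \psi(m) = \sigma(\deg m)$ for all $m \in M_{\leq N}$.
\end{lemma}
\begin{proof}
Let $\At(m)$ be the set of atoms $\leq m$. The map $\Pic(X)^I \to \Pic(X) \otimes \Lambda$ given by the $\lambda_i$ has finite kernel, since its kernel is killed by a positive integer. So there are only finitely many tuples of effective classes $[D_i]$ with $m = \sum [D_i] \otimes \lambda_i$. The atom $[x] \otimes \lambda_i$ is in $\At(m)$ if and only if $x$ lies on a member of $|D_i|$ for one of these tuples. Hence $\At(m) \cap Y_i$ is either finite or all of $Y_i$. Moreover, $\At([D] \otimes \lambda_i) = Y_i$ if $\deg D = g+1$.

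Thus the $Y_i$ are exactly the minimal infinite sets among the $\At(m)$ with $m \in M_{\leq N}$. It follows that $\psi(Y_i) = Y'_{\sigma(i)}$ for a bijection $\sigma$. Finally, $\deg D_i$ is the largest height of an element $m_1 \leq m$ with $\At(m_1) \subseteq Y_i$.
\end{proof}

Fix one index $i$, and write $\lambda_i$ as $n$ times a primitive vector. The elements of $M$ whose degree is a multiple of $\lambda_i$ are then identified with
\begin{equation*}
A := \{ n[D] : D \geq 0\} \subseteq \Pic(X),
\end{equation*}
and $Y_i$ is identified with the curve $Y$ of Lemma \ref{lemma:differences}. Define $n'$, $A'$, $\nu'$ and $Y'$ similarly, using $\sigma(i)$. By Lemma \ref{lemma:colors}, $\psi$ restricts to an order isomorphism $A_{\leq N} \to A'_{\leq N}$.

\begin{proposition} \label{prop:top}
Suppose $k = k' = \bbC$, and that $\psi$ is also a homeomorphism for the Euclidean topologies. Then $X'$ is isomorphic to $X$ or to its complex conjugate.
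\end{proposition}
\begin{proof}
For $a \in A$ with $|a| < N$, the formula $h_a(y) := \psi(a+y) - \psi(a)$ defines a homeomorphism $h_a: Y \to Y'$. The space $Y$ is obtained from $X$ by identifying finitely many points. Let $X^{\circ} \subseteq X$ be the set of points not identified with any other. Then $\nu$ maps $X^{\circ}$ homeomorphically onto the locus where $Y$ is a topological manifold. So $h_a$ induces a homeomorphism $X^{\circ} \to X'^{\circ}$. It extends over the punctures to a homeomorphism $f_a: X \to X'$ with
\begin{equation*}
\psi(a + n[x]) = \psi(a) + n'[f_a(x)].
\end{equation*}

Now let $|a| \leq N-2$. Computing $\psi(a + n[x] + n[y])$ in two ways shows that the class of
\begin{equation*}
f_a(x) + f_{a + n[x]}(y) - f_a(y) - f_{a+n[y]}(x)
\end{equation*}
is killed by $n'$. This class depends continuously on $(x,y) \in X^{\circ} \times X^{\circ}$, because $\nu'$ has a continuous inverse on $\nu'(X'^{\circ})$. It vanishes for $x = y$, and hence on the whole connected space $X^{\circ} \times X^{\circ}$.

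For fixed $x \in X^{\circ}$, Lemma \ref{lemma:differences}.i therefore gives $f_{a+n[x]}(y) = f_a(y)$ for all but finitely many $y$. By continuity, $h_{a + n[x]} = h_a$ for all $x \in X$. So all $f_a$ are equal to one homeomorphism $f$, and
\begin{equation*}
\psi(n[D]) = n'[f(D)] \qquad\text{for } D \geq 0 \text{ with } \deg D \leq N.
\end{equation*}
As $D$ moves in its complete linear system, $[f(D)]$ thus moves continuously in a finite set. So $f$ preserves linear equivalence of effective divisors of degree $\leq N$.

The bound on the degree can be dropped. Fix $o \in X$. Every effective divisor of degree $g+1$ is equivalent to one containing $o$. By replacing $g+1$ points at a time, we can turn any effective $D$ of degree $l \geq g$ into $(l-g) o + D_0$ with $D_0$ effective of degree $g$, without changing $[D]$ or $[f(D)]$. Equivalent divisors $D$ lead to equivalent divisors $D_0$. Hence $f$ preserves linear equivalence, and so does $f^{-1}$ by symmetry.

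We obtain a group isomorphism of the Jacobians that maps the Abel-Jacobi curve $X$ onto $X'$ by $f$. It is continuous, since the Jacobian of $X$ is a topological quotient of $X^g$. So it is an isomorphism of real Lie groups. Let $V$ be the Lie algebra of the Jacobian of $X$, and let $\Phi$ be the second complex structure on $V$ that comes from $X'$. Every tangent line $T_x X \subseteq V$ is invariant under $\Phi$.

Write $\Phi = \Phi_1 + \Phi_2$ with $\Phi_1$ complex linear and $\Phi_2$ antilinear. Both parts preserve each $T_x X$. Let $v(z)$ be the derivative of the Abel-Jacobi map in a coordinate disc. The vectors $v(z)$ span $V$. The function $\Phi_2(v(w)) \wedge v(z)$ is holomorphic in $z$, antiholomorphic in $w$, and zero for $z = w$. Therefore it vanishes identically. As $\dim V \geq 2$, this forces $\Phi_2 = 0$.

Now each $v(z)$ is an eigenvector of $\Phi$, with eigenvalue $\pm \sqrt{-1}$. The sign is constant by continuity. Thus $\Phi = \pm \sqrt{-1}$, and $f$ is holomorphic or antiholomorphic.
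\end{proof}

Without a topology, we use three results from model theory. Definable and interpretable will always mean with parameters.
\begin{itemize}
\item[(a)] Let $Y$ be an irreducible curve over $k$, equipped with a first-order structure whose definable sets are all constructible. If this strongly minimal structure is not locally modular, then it interprets an infinite field. This is the restricted trichotomy for curves \cite{HS}; see also \cite{CHY}.
\item[(b)] An infinite field interpretable in the field $k$ is definably isomorphic to $k$ \cite[Theorem 4.15]{Po}.
\item[(c)] A locally modular strongly minimal set $Y$ in a stable structure is one-based. That is, if $c$ is algebraic over $Y$, then the canonical base of the strong type of $c$ over any set is algebraic over $c$ \cite[Chapters 2 and 4]{Pi}.
\end{itemize}
The next proof follows the pattern of Zilber \cite{Zi} and Castle-Hasson \cite[Section 2]{CH}. In their setting the group law is given, whereas we have only the order.

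\begin{proposition} \label{prop:order}
There is a field isomorphism $\theta: k \to k'$ with $X \otimes_{k, \theta} k' \cong X'$.
\end{proposition}
\begin{proof}
The structure $\calA := (A_{\leq N}, \leq)$ is interpretable in the field $k$. Its elements of height $g$ form a full component of $\Pic(X)$, and so do those of height $g+1$. If $e$ has height $g+1$, then the elements covered by $e$ form the irreducible curve $Z_e := e - Y$.

\emph{Claim.} There are an element $e$ of height $g+1$, an infinite field $\bbF$ interpretable in $\calA$, and an $\calA$--definable injection from a cofinite subset of $Z_e$ into some power $\bbF^r$.

The finite members of a family of sets interpretable in $k$ have bounded size, so being infinite is a first-order condition. Hence it suffices to prove the claim after an extension of $k$, and we may assume that $k$ is uncountable. Choose a countable field of definition $k_0$, and a generic point $(c,e)$ over $k_0$ of the irreducible variety
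\begin{equation*}
\{ (c,e) : |c| = g \text{ and } e - c \in Y \}.
\end{equation*}
Then $c$ is generic in $Z_e$ over $k_0(e)$, and $e$ is generic in $c + Y$ over $k_0(c)$.

Let $\Gamma$ be the definable set of elements $b$ of height $g$ with $\At(b)$ finite. It contains $c$, because a general divisor of degree $g$ does not move. Each $b \in \Gamma$ is a sum of $g$ elements of $\At(b)$. So the map $b \mapsto \At(b)$ has finite fibers on $\Gamma$. In particular, $c$ is algebraic over $Y$ in $\calA$.

The type of $c$ over $e$ in $\calA$ is the generic type of the strongly minimal set $Z_e$. By Lemma \ref{lemma:differences}.ii, no other member of this family of curves has infinite intersection with $Z_e$. So $e$ is definable over the canonical base of this type. But $e$ is not algebraic over $c$. By (c), $Y$ is not locally modular in the structure induced from $\calA$. By (a), it interprets an infinite field $\bbF$, which is strongly minimal by (b).

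A generic element of $\bbF$ is definable over finitely many points $y_1, \ldots, y_l$ of $Y$. For some $j$, it is therefore interalgebraic with $y_j$ over $y_1, \ldots, y_{j-1}$. This gives a definable correspondence between $Y$ and $\bbF$ with finite fibers in both directions. After adding finitely many pairs, we may assume that it involves every point of $Y$. For $b \in \Gamma$, let $q(b)$ be the list of coefficients of the monic polynomial whose simple roots are the elements of $\bbF$ corresponding to points of $\At(b)$. The degrees are bounded, so we get an $\calA$--definable map $q: \Gamma \to \bbF^r$ with finite fibers.

Enlarge $k_0$ so that $q$ is defined over it, and choose the generic point $(c,e)$ anew. Suppose $q(b) = q(c)$ with $b \in Z_e \cap \Gamma$. Then $b$ is algebraic over $k_0(c)$. The set $(b + Y) \cap (c+Y)$ contains $e$, which is not algebraic over $k_0(c)$. So this set is infinite, and $b = c$ by Lemma \ref{lemma:differences}.ii. As $c$ is generic in $Z_e$, the map $q$ is injective on a cofinite subset of $Z_e$. This proves the claim.

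We return to the original field $k$, and transport the data of the claim along $\psi$. We get a field $\bbF'$ interpretable in $k'$. The set $\psi(Z_e)$ is an infinite constructible subset of the curve $\psi(e) - Y'$, so it is cofinite there. By (b), we can identify $\bbF$ with $k$ and $\bbF'$ with $k'$. Then $\psi$ induces a field isomorphism $\theta: k \to k'$.

Using Lemma \ref{lemma:differences}.ii, we find a constructible set $Z \subseteq k^r$ such that $Z$ is in constructible bijection with a cofinite subset of $X$, and $\theta(Z)$ with a cofinite subset of $X'$. So there is a constructible bijection between cofinite subsets of $X \otimes_{k, \theta} k'$ and $X'$. The closure of its graph has one component of dimension one. The normalization of this component maps generically injectively to both curves. Such a map is an isomorphism, up to a power of Frobenius in positive characteristic. Changing $\theta$ by a power of Frobenius if necessary, we obtain $X \otimes_{k,\theta} k' \cong X'$.
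\end{proof}

\section{Degenerations of principal bundles} \label{sec:degenerations}
Let $G$ be a connected reductive group over $k$ that is not a torus. The connected components $\Bun_G^d(X)$ of the moduli stack are indexed by $d \in \pi_1(G)$ \cite{Ho}. By means of level structures, every open substack of finite type is a quotient of a scheme of finite type by a connected linear algebraic group \cite{Be}. In such a presentation, the elements of $\calB_G^d(X)$ are orbits, and $\leq$ is the closure relation between orbits. Therefore $\leq$ is a partial order, and
\begin{equation} \label{eq:aut}
E < F \quad\Longrightarrow\quad \dim \Aut(E) < \dim \Aut(F).
\end{equation}
If $E \leq F$, then there are a smooth connected curve $S$, a point $0 \in S$, and a bundle over $X \times S$ that is the constant family $E$ over $S \setminus \{0\}$ and has fiber $F$ at $0$. For $k = \bbC$, an orbit has the same closure in the Zariski and in the Euclidean topology. So the homeomorphism in Theorem \ref{thm:top} is an order isomorphism.

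Fix opposite Borel subgroups $B$ and $B^-$ with common maximal torus $T$, and let $U$ be the unipotent radical of $B$. Let $\Lambda$ be the cocharacter lattice of $T$, and let $\alpha_i$ and $\alpha_i^{\vee}$ for $i \in I$ be the simple roots and coroots. We write $2\rho$ and $2\rho^{\vee}$ for the sums of the positive roots and coroots, and $\iota_i: \SL_2 \to G$ for the homomorphism attached to $\alpha_i$.

Principal $T$--bundles are classified by elements $t \in \Pic(X) \otimes \Lambda$. A character $\chi$ of $T$ gives a line bundle $\chi(t)$. The induced $G$--bundle is denoted by $E_t$; its topological type is the class of $\deg t$ modulo the coroot lattice. The \emph{type} of a reduction to $B$ or $B^-$ is the $T$--bundle it induces. From now on, $M$ is the monoid \eqref{eq:M} for $\lambda_i = \alpha_i^{\vee}$.

Lemma \ref{lemma:limit} and Lemma \ref{lemma:moves}.ii are versions of familiar properties of Drinfeld's compactification \cite{BG}. We include proofs that apply to every $G$ and $k$.

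\begin{lemma} \label{lemma:limit}
Let $S$ be a smooth connected curve with a point $0$, and let $\calE$ be a $G$--bundle over $X \times S$. Suppose that a $B$--reduction of $\calE$ is given over $X \times (S \setminus \{0\})$, of the same type $t$ on each fiber. Then it extends to all but finitely many points of $X \times \{0\}$, and so defines a $B$--reduction of $\calE_0$. The type of this limit lies in $t + M$.
\end{lemma}
\begin{proof}
The reduction is a rational section of the projective morphism $\calE/B \to X \times S$, so it is defined outside finitely many points $(x,0)$. Choose a sequence of point blow-ups $\pi: Z \to X \times S$ over these that turns it into a morphism $p: Z \to \calE/B$. Write
\begin{equation*}
\pi^*(X \times \{0\}) = \widetilde{X} + \sum_x C_x,
\end{equation*}
where $\widetilde{X} \cong X$ is the strict transform, and $C_x$ is effective and lies over $(x,0)$. The limit reduction is the restriction of $p$ to $\widetilde{X}$. Let $s$ be its type.

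The effective cycle $p_* C_x$ lies in a fiber $G/B$. There it is rationally equivalent to $\sum_i n_{i,x} \ell_i$ with integers $n_{i,x} \geq 0$, where the $\ell_i$ are the Schubert curves. A character $\chi$ defines a line bundle $\calL_{\chi}$ on $\calE/B$, of degree $-\langle \chi, \alpha_i^{\vee} \rangle$ on $\ell_i$. We have
\begin{equation*}
p^* \calL_{\chi} \cong \pi^* \calN \otimes \calO_Z \Big( \sum_x R_x \Big)
\end{equation*}
for a line bundle $\calN$ on $X \times S$ and divisors $R_x$ over $(x,0)$. The restriction of $\calN$ to each fiber over $S \setminus \{0\}$ is $\chi(t)$. The same holds over $0$, since the Picard scheme is separated. Because $R_x$ is exceptional,
\begin{equation*}
R_x \cdot \widetilde{X} = - R_x \cdot C_x = \sum_i n_{i,x} \langle \chi, \alpha_i^{\vee} \rangle.
\end{equation*}
Restricting to $\widetilde{X}$ and letting $\chi$ vary, we get $s = t + \sum_{i,x} n_{i,x} [x] \otimes \alpha_i^{\vee}$.
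\end{proof}

\begin{lemma} \label{lemma:moves}
Let $t$ be a $T$--bundle, and let $E$ be a $G$--bundle.
\begin{itemize}
\item[i)] If $E$ has a reduction of type $t$ to $B$ or to $B^-$, then $E \leq E_t$.
\item[ii)] If $E$ has a $B$--reduction with type in $t + M$, then $E$ is in the Zariski closure of the set of bundles that have a $B$--reduction of type $t$.
\item[iii)] Let $D$ be an effective divisor such that $\alpha_i(t)(D)$ has a section vanishing at no point of $D$. Then $E_t \leq E_{t + [D] \otimes \alpha_i^{\vee}}$. This applies in particular if $\deg \alpha_i(t) + \deg D \geq 2g$.
\end{itemize}
\end{lemma}
\begin{proof}
Conjugation by a suitable regular cocharacter contracts either Borel subgroup to $T$. Applying it to the transition functions proves (i).

For (ii), we may assume by induction that the type is $t + [x] \otimes \alpha_i^{\vee}$. Choose a section $e$ of the $B$--bundle over a Zariski neighborhood $W$ of $x$, and a function $z$ on $W$ with divisor $x$. For $\eps \in \bbA^1$, extend $E|_{X \setminus \{x\}}$ to a bundle $E_{\eps}$ over $X$ by declaring $e \cdot \iota_i(\gamma_{\eps})$ to be a regular section over $W$, where
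\begin{equation*}
\gamma_{\eps} := \begin{pmatrix} 1 & 0 \\ \eps/z & 1 \end{pmatrix}.
\end{equation*}
This is an algebraic family whose fiber at $0$ is $E$. For $\eps \neq 0$, we have
\begin{equation*}
\gamma_{\eps} = \begin{pmatrix} z/\eps & 1 \\ 0 & \eps/z \end{pmatrix} \begin{pmatrix} 0 & -1 \\ 1 & z/\eps \end{pmatrix},
\end{equation*}
and the second factor is regular on $W$. So the first factor turns $e$ into a regular section of $E_{\eps}$ that lies in the given reduction away from $x$. It multiplies the local generator of the line bundle attached to $\chi$ by $(z/\eps)^{\langle \chi, \alpha_i^{\vee} \rangle}$. Hence the reduction extends to $E_{\eps}$ with type $t$.

In (iii), divide the given section by the canonical section of $\calO_X(D)$. This yields a rational section $u$ of $\alpha_i(t)$ with polar divisor exactly $D$. Through the root subgroup of $\alpha_i$, it defines an automorphism of $E_t$ over $X \setminus D$. Apply this automorphism to the standard $B^-$--reduction. Near a point of $D$, trivialize $t$ and write
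\begin{equation*}
\begin{pmatrix} 1 & u \\ 0 & 1 \end{pmatrix} \begin{pmatrix} u & 0 \\ -1 & u^{-1} \end{pmatrix} = \begin{pmatrix} 0 & 1 \\ -1 & u^{-1} \end{pmatrix}.
\end{equation*}
The right hand side is regular, so it gives a local section of the new reduction. The local generator of the line bundle attached to $\chi$ has been multiplied by $u^{\langle \chi, \alpha_i^{\vee} \rangle}$. Thus the new $B^-$--reduction has type $t + [D] \otimes \alpha_i^{\vee}$, and (i) applies. The last assertion holds because line bundles of degree $\geq 2g$ have no base points.
\end{proof}

The following lemma is part of Harder's reduction theory \cite{Ha}.

\begin{lemma} \label{lemma:harder}
Every $G$--bundle $E$ has a $B$--reduction whose type $s$ satisfies $\deg \alpha_i(s) \geq -2g$ for all $i$.
\end{lemma}
\begin{proof}
Reductions to $B$ exist; cf.\ \cite{DS}. The number $\langle 2 \rho, \deg s \rangle$ is the degree of a subbundle of $\ad(E)$, so we can choose a reduction for which it is maximal.

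Let $P_i \supset B$ be the minimal parabolic subgroup for $\alpha_i$. The $B$--reductions that induce the same $P_i$--reduction as the chosen one are the sections of a $\bbP^1$--bundle over $X$. A section of type $\tilde{s}$ has self-intersection $-\deg \alpha_i(\tilde{s})$. Since $2 \rho - \alpha_i$ is a character of $P_i$, its degree is the same for all these sections. So the chosen section has minimal self-intersection.

Our $\bbP^1$--bundle comes from a rank two vector bundle of degree $2g-1$ or $2g$. By Riemann-Roch, the latter has a line subbundle of degree $\geq 0$. This gives a section of self-intersection $\leq 2g$.
\end{proof}

\section{The very unstable locus} \label{sec:deep}
We define the \emph{depth} of a $T$--bundle $t$ by
\begin{equation*}
\delta(t) := \min_{i \in I} \deg \alpha_i(t) - 2g,
\end{equation*}
and call $t$ \emph{deep} if $\delta(t) \geq 0$. Since all Cartan integers are $\geq -3$, we have
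\begin{equation} \label{eq:depth}
\delta(t + m) \geq \delta(t) - 3|m| \qquad\text{for } m \in M.
\end{equation}
If $t$ is deep, then $H^1(X, \alpha(t)) = 0$ for every positive root $\alpha$. Filtering $U$ by normal subgroups of $B$ with root groups as quotients, we see that every $B$--bundle of type $t$ is then induced from $t$. So $E_t$ is the only $G$--bundle with a $B$--reduction of type $t$.

\begin{proposition} \label{prop:deep}
Let $t$ and $u$ be deep, and let $F$ be any $G$--bundle.
\begin{itemize}
\item[i)] If $E_t \cong E_u$, then $t = u$.
\item[ii)] $E_t \leq F$ if and only if $F$ has a $B$--reduction with type in $t + M$.
\item[iii)] $E_t \leq E_u$ if and only if $u - t \in M$.
\end{itemize}
\end{proposition}
\begin{proof}
The bundle $\ad(E_t)$ is a direct sum of line bundles. Those of degree $\geq 0$ make up the adjoint bundle of the standard $B$--reduction. So an isomorphism $E_t \cong E_u$ matches these subbundles. Different Borel subgroups have different Lie algebras, so it also matches the standard reductions. This proves (i).

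Part (ii) follows from Lemma \ref{lemma:limit} and Lemma \ref{lemma:moves}.ii. It contains one implication of (iii).

Conversely, suppose $E_t \leq E_u$. Then $E_u$ has a $B$--reduction of some type $v \in t + M$. Trivialize $u$ at the generic point of $X$. The reduction becomes a point of $G/B$ over $k(X)$, lying in some Bruhat cell $UwB/B$. The torus $T$ acts on $E_u$ by automorphisms. Move the reduction by a regular dominant cocharacter. Its limit is the reduction given by the point $wB$, whose type is $w^{-1}u$. Lemma \ref{lemma:limit} yields $w^{-1}u - v \in M$.

It remains to check that $u - wu \in M$ for every element $w$ of the Weyl group. If $r_i$ is a simple reflection such that $r_i w$ is longer than $w$, then $\beta := w^{-1}\alpha_i$ is positive, and
\begin{equation*}
wu - r_i wu = \beta(u) \otimes \alpha_i^{\vee}.
\end{equation*}
This lies in $M$ because $\deg \beta(u) \geq g$. Induction on the length finishes the proof.
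\end{proof}

\begin{corollary} \label{cor:covers}
Suppose $\delta(t) \geq 3N$. Then $m \mapsto E_{t+m}$ is an order isomorphism from $M_{\leq N}$ onto the set of bundles that can be reached from $E_t$ by at most $N$ successive covers.
\end{corollary}
\begin{proof}
By \eqref{eq:depth}, Proposition \ref{prop:deep} and induction, it suffices to show for $\delta(t) \geq 3$ that the bundles covering $E_t$ are the $E_{t+y}$ with $y$ an atom. These are strictly larger than $E_t$ and pairwise incomparable. Any $F > E_t$ has a $B$--reduction of type $t + m$ with $0 \neq m \in M$. For an atom $y \leq m$, the $T$--bundle $t + y$ is deep, and hence $E_{t+y} \leq F$.
\end{proof}

The next statement is the key to comparing two different stacks. The bundles $E$ in it do not form a bounded family, but the constant is independent of $E$.

\begin{proposition} \label{prop:uniform}
For every integer $l \geq 0$, there is an integer $K = K(g, G, l)$ with the following property. For every $G$--bundle $E$, there is a $T$--bundle $t$ with $\delta(t) \geq l$ such that $E_t$ can be reached from $E$ by at most $K$ successive covers.
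\end{proposition}
\begin{proof}
Choose a reduction of type $s$ as in Lemma \ref{lemma:harder}. Then $E \leq E_s$. Put
\begin{equation*}
v := \deg s - (l + 2g) \rho^{\vee}.
\end{equation*}
Suppose that $n := -\langle \alpha_i, v \rangle$ is positive for some $i$. Then $\deg \alpha_i(s) + n = l + 2g$. So Lemma \ref{lemma:moves}.iii lets us degenerate further by adding $n[x] \otimes \alpha_i^{\vee}$ to $s$, for any point $x$. This replaces $v$ by its reflection $r_i v$. After finitely many such steps, we arrive at the dominant conjugate $v^+$ of $v$, and thus at a $T$--bundle $t$ with $E \leq E_t$ and $\delta(t) \geq l$.

For each positive root $\alpha$, we have $\langle \alpha, v \rangle \geq -(l + 4g) \langle \alpha, \rho^{\vee} \rangle$. Therefore
\begin{equation} \label{eq:bounded}
\langle 2\rho, \deg t - \deg s \rangle = \sum_{\alpha > 0} \big( |\langle \alpha, v \rangle| - \langle \alpha, v \rangle \big) \leq (l + 4g) \langle 2 \rho, 2\rho^{\vee} \rangle.
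\end{equation}

The group $\Aut(E)$ contains the sections of the group scheme over $X$ obtained by twisting $U$ with the chosen $B$--bundle. By deformation theory, the dimension of this space of sections is at least the Euler characteristic of the normal bundle of the unit section. Thus
\begin{equation*}
\dim \Aut(E) \geq \langle 2\rho, \deg s \rangle - (g-1) \dim U.
\end{equation*}
As $t$ is deep, we also have
\begin{equation*}
\dim \Aut(E_t) \leq h^0(X, \ad(E_t)) = \dim T + \langle 2\rho, \deg t \rangle - (g-1) \dim U.
\end{equation*}
By \eqref{eq:aut} and \eqref{eq:bounded}, every chain from $E$ to $E_t$ has length at most
\begin{equation*}
K := \dim T + (l + 4g) \langle 2\rho, 2\rho^{\vee} \rangle.
\end{equation*}
A longest such chain consists of covers.
\end{proof}

\begin{lemma} \label{lemma:embedding}
Let $k = \bbC$. On the deep $T$--bundles of a fixed degree $\lambda$, the map $t \mapsto E_t$ is a homeomorphism onto its image for the Euclidean topologies.
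\end{lemma}
\begin{proof}
The map is injective by Proposition \ref{prop:deep}, and continuous because it comes from a Poincar\'e family. Let $V_{\chi}$ be the irreducible representation of $G$ with highest weight $\chi$. Let $C$ be a closed, hence compact, set of line bundles of degree $\langle \chi, \lambda \rangle$. By semicontinuity and compactness, the condition
\begin{equation*}
\Hom(L, E \times^G V_{\chi}) \neq 0 \quad\text{for some } L \in C
\end{equation*}
defines a closed set of bundles $E$. For $t$ of degree $\lambda$, the bundle $E_t \times^G V_{\chi}$ is the sum of $\chi(t)$ and of line bundles of smaller degree. So $E_t$ satisfies the condition if and only if $\chi(t) \in C$. Hence $E_t \mapsto \chi(t)$ is continuous on the image. The dominant characters generate the character group, so $E_t \mapsto t$ is continuous.
\end{proof}

\section{Recovering the curve and the Dynkin diagram} \label{sec:proof}
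We now prove Theorems \ref{thm:top} and \ref{thm:order} together. In both cases, we are given an order isomorphism
\begin{equation*}
\varphi: \calB_G^d(X) \longrightarrow \calB_{G'}^{d'}(X').
\end{equation*}
Primes indicate objects attached to $X'$ and $G'$. We put $N := \max(g,g') + 1$.

\subsection*{Step 1.}
Call a $T$--bundle $s$ and a $T'$--bundle $s'$ a \emph{matched pair} if both have depth $\geq 3N$, and $\varphi(E_s) = E_{s'}$. Let $K := K(g', G', 3N+2)$ be the constant of Proposition \ref{prop:uniform}.

\begin{lemma} \label{lemma:matched}
Suppose $E_t \in \calB_G^d(X)$ and $\delta(t) \geq 3N + 3K$. Then there is a matched pair $(s,s')$ with $s - t \in M_{\leq K}$ and $\delta(s') \geq 3N+2$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:uniform}, at most $K$ covers lead from $\varphi(E_t)$ to some $E_{s'}$ with $\delta(s') \geq 3N+2$. So at most $K$ covers lead from $E_t$ to $\varphi^{-1}(E_{s'})$. By Corollary \ref{cor:covers}, the latter is $E_s$ with $s - t \in M_{\leq K}$. Now \eqref{eq:depth} gives $\delta(s) \geq 3N$.
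\end{proof}

The set $\calB_G^d(X)$ contains bundles $E_t$ of arbitrarily large depth, again by Proposition \ref{prop:uniform}. So matched pairs exist.

\subsection*{Step 2.}
Let $(s,s')$ be a matched pair. Applying Corollary \ref{cor:covers} on both sides, we get an order isomorphism $\psi: M_{\leq N} \to M'_{\leq N}$ with
\begin{equation} \label{eq:psi}
\varphi(E_{s+m}) = E_{s' + \psi(m)}.
\end{equation}
Proposition \ref{prop:order} now gives the assertion about the curves in Theorem \ref{thm:order}.

Lemma \ref{lemma:colors} attaches to $(s,s')$ a bijection $\sigma: I \to I'$ such that $\psi$ maps the elements of degree $\lambda$ onto those of degree $\sigma(\lambda)$. If $\varphi$ is a homeomorphism, then Lemma \ref{lemma:embedding} shows that $\psi$ is a homeomorphism on each of these pieces. The pieces are open and closed, so $\psi$ is a homeomorphism. Proposition \ref{prop:top} gives the assertion about the curves in Theorem \ref{thm:top}.

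\subsection*{Step 3.}
It remains to see that $\sigma$ can be chosen to preserve the Cartan matrix. For this, we compare different matched pairs along paths that stay deep.

\begin{lemma} \label{lemma:path}
Let $\kappa, \lambda \in \Lambda$ with $\lambda - \kappa = \sum n_i \alpha_i^{\vee}$ for integers $n_i \geq 0$. One can pass from $\kappa$ to $\lambda$ by adding one simple coroot at a time, in such a way that no $\alpha_j$ ever takes a value below $\min(\langle \alpha_j, \kappa \rangle, \langle \alpha_j, \lambda \rangle) - 2$.
\end{lemma}
\begin{proof}
Add $\alpha_i^{\vee}$ at the times $1/n_i, 2/n_i, \ldots, 1$, breaking ties arbitrarily. Every point visited is obtained from a point of the segment $[\kappa, \lambda]$ by subtracting $\sum \eps_i \alpha_i^{\vee}$ with $0 \leq \eps_i \leq 1$. This lowers the value of $\alpha_j$ by at most $2$.
\end{proof}

\begin{lemma} \label{lemma:link}
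Let $(s,s')$ and $(u,u')$ be matched pairs with $\delta(s'), \delta(u') \geq 3N+2$. Suppose $u - s \in M$ and $\delta(s) \geq 3N + 3|u-s|$. Then both pairs have the same bijection $\sigma$, and
\begin{equation*}
\deg u' - \deg s' = \sigma(\deg u - \deg s).
\end{equation*}
\end{lemma}
\begin{proof}
Proposition \ref{prop:deep} gives $E_s \leq E_u$, hence $E_{s'} \leq E_{u'}$, and hence $u' - s' \in M'$. By Lemma \ref{lemma:path}, there is a sequence $s' = s'_0, \ldots, s'_l = u'$ of depth $\geq 3N$ whose successive differences are atoms.

We show by induction that each $s'_j$ belongs to a matched pair $(s_j, s'_j)$ with $s_j - s \in M$, and with the same bijection $\sigma$ as $(s,s')$. Let $\psi_j$ be the isomorphism \eqref{eq:psi} for $(s_j,s'_j)$. Put
\begin{equation*}
y := \psi_j^{-1}(s'_{j+1} - s'_j) \qquad\text{and}\qquad s_{j+1} := s_j + y.
\end{equation*}
Then $s_{j+1}$ is deep, and $\varphi(E_{s_{j+1}}) = E_{s'_{j+1}} \leq E_{u'}$. Therefore $u - s_{j+1} \in M$. So $|s_{j+1} - s| \leq |u-s|$, and $\delta(s_{j+1}) \geq 3N$ by \eqref{eq:depth}. Thus the new pair is matched. For every atom $z$, we have
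\begin{equation*}
\psi_{j+1}(z) = \psi_j(y+z) - \psi_j(y),
\end{equation*}
which has degree $\sigma(\deg z)$. This completes the induction. Finally, $s_l = u$ by Proposition \ref{prop:deep}.i, and the formula follows by adding up the degrees of the steps.
\end{proof}

\subsection*{Step 4.}
Let $Q \subseteq \Lambda$ be the coroot lattice. Put
\begin{equation*}
\Omega := \{ \lambda \in Q : \langle \alpha_i, \lambda \rangle \geq -2 \text{ for all } i\} \quad\text{and}\quad \mu := (K + g + 1) \sum_i \alpha_i^{\vee}.
\end{equation*}
Fix $x \in X$ and a bundle $E_t \in \calB_G^d(X)$. For $\lambda \in \Omega \cup (\Omega + \mu)$, the depth of $t + [x] \otimes \lambda$ is at least $\delta(t)$ minus a constant independent of $\lambda$ and $t$. We take $\delta(t)$ so large that Lemma \ref{lemma:matched} applies to all these $T$--bundles, and that the resulting matched pairs $(s_{\lambda}, s'_{\lambda})$ satisfy
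\begin{equation*}
\delta(s_{\lambda}) \geq 3N + 3H, \qquad\text{where } H := (K+g+1) |I| + K.
\end{equation*}

Suppose that $\lambda$ and $\kappa = \lambda + \alpha_j^{\vee}$ both lie in $\Omega$. Each of the differences $s_{\lambda + \mu} - s_{\lambda}$ and $s_{\lambda + \mu} - s_{\kappa}$ has the form $\sum L_i \otimes \alpha_i^{\vee}$ with $\deg L_i \geq g$ and $\sum \deg L_i \leq H$. So both lie in $M_{\leq H}$. We apply Lemma \ref{lemma:link} twice. It shows that the pairs for $\lambda$ and $\kappa$ have the same bijection $\sigma$, and that
\begin{equation*}
\deg s'_{\kappa} - \deg s'_{\lambda} = \sigma(\deg s_{\kappa} - \deg s_{\lambda}).
\end{equation*}

A dominant $\lambda \in Q$ is a sum of simple coroots. By Lemma \ref{lemma:path}, it is joined to $0$ by such steps within $\Omega$. So one bijection $\sigma$ serves for all dominant $\lambda \in Q$, and $\deg s'_{\lambda} - \sigma(\lambda)$ stays bounded as $\lambda$ varies. Each $s'_{\lambda}$ is deep. Replacing $\lambda$ by its multiples, we conclude that $\sigma(\lambda)$ is dominant.

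Thus $\sigma$ maps the closed dominant cone $\Delta \subseteq Q \otimes \bbR$ into $\Delta'$. The same argument for $\varphi^{-1}$ gives a bijection $\tau: I' \to I$ with $\tau(\Delta') \subseteq \Delta$. The linear map $\tau \sigma$ has finite order and maps $\Delta$ into itself, hence onto itself. It follows that $\sigma(\Delta) = \Delta'$.

Comparing the walls of these cones, we see that each form $\alpha'_{\sigma(i)} \circ \sigma$ is a positive multiple of a simple root of $G$. It takes the value $2$ on $\alpha_i^{\vee}$, and $\alpha_i$ is the only simple root that is positive there. So this form is $\alpha_i$, which means
\begin{equation*}
\langle \alpha'_{\sigma(i)}, (\alpha'_{\sigma(j)})^{\vee} \rangle = \langle \alpha_i, \alpha_j^{\vee} \rangle \qquad\text{for all } i, j \in I.
\end{equation*}
Hence $\sigma$ is an isomorphism of Dynkin diagrams. Theorems \ref{thm:top} and \ref{thm:order} are proved. \qed

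\begin{corollary} \label{cor:zariski}
The conclusions of Theorem \ref{thm:order} also hold if the Zariski topological spaces of the stacks $\Bun_G^d(X)$ and $\Bun_{G'}^{d'}(X')$ are homeomorphic.
\end{corollary}
\begin{proof}
In a quotient presentation as in Section \ref{sec:degenerations}, the points of the Zariski space are the generic points of irreducible invariant closed subsets. Such a point is locally closed if and only if the subset has a dense orbit. So $\calB_G^d(X)$ is the set of locally closed points, ordered by specialization. A homeomorphism preserves both this set and its order.
\end{proof}

\begin{remark}
Theorem \ref{thm:order} fails in genus one. Let $X$ be a complex elliptic curve, and take $G = \SL_2$. By Atiyah's classification \cite{At}, the bundles are the sums $E_L = L \oplus L^{-1}$ with $\deg L \geq 0$, and the nonsplit self-extensions $F_L$ of the four line bundles $L$ with $L^2 \cong \calO_X$.

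For these four, Lemma \ref{lemma:moves} gives $F_L < E_L$, and $F_L < E_{L'}$ whenever $\deg L' > 0$. It also gives $E_L < E_{L'}$ whenever $0 \leq \deg L < \deg L'$, unless $L^2 \cong \calO_X$ and $\deg L' = 1$. By \eqref{eq:aut} and semicontinuity, there are no other strict relations. So all complex elliptic curves yield isomorphic partially ordered sets, although those with different rational $j$--invariants are not isomorphic as schemes.
\end{remark}

\end{document}
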